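\documentclass[11pt]{article}
\usepackage{amscd, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Good filtrations and Hodge cohomology at torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\tor{\mathfrak{t}}
\def\uu{\mathfrak{u}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\tG{\widetilde{G}}
\def\St{\mathrm{St}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

This paper proves a vanishing theorem for the Hodge cohomology of classifying stacks which holds in every characteristic. Let $G$ be a split reductive group over a field of characteristic $p>0$, and let $O(\g)=S(\g^*)$ be the ring of polynomial functions on its Lie algebra. Totaro showed that
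$$H^i(BG,\Omega^j\otimes M)\cong H^{i-j}(G,S^j(\g^*)\otimes M)$$
for any $G$-module $M$, and that $H^{>0}(G,O(\g))$ vanishes exactly when $p$ is not a torsion prime \cite[Theorems 2.4 and 10.1]{Totaro}. We extend that vanishing to all coefficients with a good filtration. We then show that the condition on $p$ disappears after one twist by the Steinberg module.

Write $\St_r$ for the $r$th Steinberg module of the simply connected cover of the derived group, so that $\St_0$ is trivial. The main result is as follows (Theorems \ref{nontorsion} and \ref{steinberg}).

\begin{theorem}
\label{main}
Let $G$ be a split reductive group over a field of characteristic $p>0$, and let $r\geq 0$. Then $\St_r\otimes O(\g)$ has a good filtration if and only if $r\geq 1$ or $p$ is not a torsion prime for $G$.
\end{theorem}

For $r=0$, Andersen--Jantzen and Donkin constructed a good filtration when $G$ is simply connected and $p$ is good \cite{AJ, Donkin88}. Totaro asked whether there is one for $Sp(2n)$ in characteristic 2 and for $G_2$ in characteristic 3 \cite[section 10]{Totaro}. The answer is yes, by a short argument.

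Most of the paper is about $r=1$. There the theorem applies, for example, to $PGL(p)$ and to $E_8$ in characteristics 2, 3, and 5. A criterion of Andersen shows that $\St_r\otimes S^j(\g^*)$ has a good filtration once $p^r\geq 3j$ \cite{Andersen}; see \cite{BNPS} for more on such tensor products. The point here is that $r=1$ works for all $j$ at once.

Earlier work on $H^*(G,O(\g))$ at torsion primes has concentrated on trivial coefficients. There are calculations for particular groups by Totaro, Primozic, and Kubrak--Scavia \cite{Totaro, Primozic, KS}. Kubrak--Prikhodko proved a lower bound by singular cohomology \cite{KP}, and Petrov proved Hodge-to-de Rham degeneration \cite{Petrov}. We know of no earlier vanishing theorem for $O(\g)$ that covers all primes and all degrees.

We also find the first degree in which the twist is needed (Theorem \ref{degreep}):

\begin{theorem}
Let $G$ be simply connected. Then $S^j(\g^*)$ has a good filtration for $j<p$, and $S^p(\g^*)$ has one if and only if $p$ is not a torsion prime for $G$.
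\end{theorem}

The proof for $r=1$ has three steps. First, every tilting module that is projective over the Frobenius kernel occurs in a tensor product of minuscule or quasi-minuscule modules. Second, tensoring with such a module preserves a vanishing property on the nilradical of a Borel subalgebra. There is an obstruction in type $E_8$, but it comes from the $p$th power map on $\g$, and the Steinberg module kills it. Third, we pass to $\g$ using the Chow ring of the flag variety. The idea of building everything from minuscule and quasi-minuscule modules is taken from the work of Juteau, Mautner, and Williamson on parity sheaves, where bad primes are excluded \cite{JMW}.

\section{Notation}
\label{notation}

Our statements are not affected by extending the base field, so let $k$ be algebraically closed of characteristic $p>0$. Reductive groups are connected. Write $\tG$ for the simply connected cover of the derived group of $G$. Call a module {\it good} if it has a good filtration, meaning an ascending filtration whose quotients are Schur modules $H^0(\lambda)$. A $G$-module is good if and only if it is good as a $\tG$-module \cite[Chapter 3]{DonkinBook}, and we usually work over $\tG$. Graded modules are treated one degree at a time.

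The torsion primes of $G$ are the primes dividing the order of the fundamental group of the derived group, together with the following primes for the simple factors of $\tG$:
$$\begin{array}{ll}
B_n\ (n\geq 3),\ D_n\ (n\geq 4),\ G_2 & 2\\
F_4,\ E_6,\ E_7 & 2,3\\
E_8 & 2,3,5
\end{array}$$

Now let $G$ be simply connected. Let $B$ be the Borel subgroup corresponding to the negative roots, and $\uu$ the Lie algebra of its unipotent radical. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, $\rho=\sum\omega_i$, and $X^+$ is the set of dominant weights. In a simply laced root system, all roots count as short. We identify a weight with the corresponding 1-dimensional $B$-module. Write $P_\alpha$ for the minimal parabolic subgroup of a simple root $\alpha$.

A {\it tilting module} is a finite-dimensional good module whose dual is good. It is a direct sum of indecomposable modules $T(\lambda)$, where $\lambda\in X^+$ is the highest weight. We use the following standard facts.

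\begin{enumerate}
\item[(a)] Tensor products of good modules are good \cite{Mathieu}.

\item[(b)] A module $M$ is good if and only if $H^{>0}(G,M'\otimes M)=0$ for all good $M'$ \cite[II.4.16]{Jantzen}. It is enough to take $M'$ tilting, since a finite-dimensional good module has a finite left resolution by tilting modules. So the good modules are closed under summands, extensions, and cokernels of injections.

\item[(c)] For a $G$-module $M$, $H^*(G,M)=H^*(B,M)$. If $N$ is a $B$-module with $H^i(B,N)\neq 0$, then $N$ has a weight $-\mu$ where $\mu$ is a sum of at least $i$ simple roots \cite[II.4.7, II.4.10]{Jantzen}.

\item[(d)] If $N$ is a $P_\alpha$-module and $\langle\mu,\alpha^\vee\rangle=-1$, then $R^*\ind_B^G(N\otimes\mu)=0$ and $H^*(B,N\otimes\mu)=0$ \cite[II.5.2]{Jantzen}.

\item[(e)] The module $\St_r=H^0((p^r-1)\rho)$ is simple and self-dual, hence tilting. Write $\St=\St_1$. Then $\St\otimes H^0(\lambda)^{(1)}\cong H^0((p-1)\rho+p\lambda)$, where $(1)$ denotes Frobenius twist \cite[II.3.18--19]{Jantzen}.

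\item[(f)] The module $T(\lambda)$ is projective over the first Frobenius kernel if and only if $\lambda\in (p-1)\rho+X^+$ \cite[II.E.8]{Jantzen}.

\item[(g)] Let $L$ be the Levi subgroup given by a set $J$ of simple roots. The sum of the weight spaces of $T(\lambda)$ with weights in $\lambda-\N J$ is the indecomposable tilting $L$-module $T_L(\lambda)$ \cite[Proposition 1.5]{Donkin93}.
\end{enumerate}

Let $\cS$ be the class of summands of the modules $\St\otimes M$ with $M$ tilting. By (f), its indecomposable objects are the $T(\lambda)$ with $\lambda\in(p-1)\rho+X^+$. In particular, $\St_r$ is in $\cS$ for all $r\geq 1$.

\section{The Steinberg module}

Let $G$ be simply connected. For a tilting module $Q$, say that $M$ is {\it $Q$-good} if $Q\otimes M$ is good. By (a), a $\St$-good module is $Q$-good for every $Q$ in $\cS$.

For any finite-dimensional $Q$, the map $Q\to \End(Q)\otimes Q$ given by $v\mapsto 1\otimes v$ is split by evaluation. It follows that
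\begin{equation}
\label{unit}
Y\to \End(\St)\otimes Y\quad\text{is split injective if $Y$ is a summand of some }\St\otimes Y'.
\end{equation}
Part (2) of the next lemma is Andersen's criterion \cite{Andersen}.

\begin{lemma}
\label{stgood}
(1) For $Q$ tilting, a tensor product of $Q$-good modules is $Q$-good.

(2) Let $M$ be a finite-dimensional $G$-module with $\langle\nu,\alpha^\vee\rangle\geq -p$ for all weights $\nu$ of $M$ and all simple roots $\alpha$. Then $M$ is $\St$-good.

(3) If $M$ is finite-dimensional and good, then $S^p(M)$ is $\St$-good.
\end{lemma}

\begin{proof}
For (1), $Q\otimes M\otimes M'$ is a summand of $Q^*\otimes(Q\otimes M)\otimes(Q\otimes M')$.

For (2), we have $\St\otimes M=\ind_B^G((p-1)\rho\otimes M)$. Each weight $(p-1)\rho+\nu$ is dominant or pairs to $-1$ with a simple coroot. By Kempf vanishing and (d), a composition series of the $B$-module $M$ induces a good filtration.

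For (3), fix a tilting module $Q$ and write $h^i(N)=H^i(G,Q\otimes\St\otimes N)$. Let $C^i=S^{p-i}(M)\otimes\Lambda^i(M)$. For $0<i<p$, this is a summand of $M^{\otimes p}$, and so $h^{>0}(C^i)=0$. Also $h^{>0}(M^{(1)})=0$ by (e). The exact Koszul complex $0\to C^p\to\cdots\to C^0\to 0$ gives $h^i(C^0)\cong h^{i+p-1}(C^p)$ for $i\geq 1$.

By the Cartier isomorphism, the de Rham differential on the same modules gives exact sequences
$$0\to Z\to C^1\to\cdots\to C^p\to 0,\qquad 0\to M^{(1)}\to C^0\to Z\to M^{(1)}\to 0.$$
So $h^i(C^p)\cong h^{i+p-1}(Z)\cong h^{i+p-1}(C^0)$ for $i\geq 1$. Thus the groups $h^i(C^0)$ with $i\geq 1$ are periodic, with period $2p-2$. They vanish for large $i$ by (c), and hence for all $i\geq 1$.
\end{proof}

\section{Non-torsion primes}

\begin{theorem}
\label{nontorsion}
Let $G$ be a reductive group over $k$. Then $O(\g)$ is good if and only if $p$ is not a torsion prime for $G$.
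\end{theorem}

We use two known facts about $GL(V)$. First, $S(S^2V)$ and $S(\Lambda^2V)$ are good $GL(V)$-modules in every characteristic \cite{Boffi}. Second, suppose that $G\to SL(V)$ is a homomorphism such that every $\Lambda^iV$ is a good $G$-module. Then good $GL(V)$-modules restrict to good $G$-modules. This follows from (a) and (b), because the indecomposable tilting modules for $SL(V)$ are summands of tensor products of exterior powers.

\begin{proof}
If $O(\g)$ is good, then $H^{>0}(G,O(\g))=0$, and so $p$ is not a torsion prime by \cite[Theorem 10.1]{Totaro}.

Conversely, let $p$ be a non-torsion prime. The kernel of $\tG\to G$ has order prime to $p$. So the Lie algebra $\widetilde{\g}$ of $\tG$ injects into $\g$, and $\tG$ acts trivially on the quotient. Each $S^j(\g^*)$ is therefore filtered by modules $S^i(\widetilde{\g}^*)$, and we can assume that $G$ is simple and simply connected. If $p$ is a good prime, the result is known \cite{AJ, Donkin88}; see \cite[Theorem 4.1]{Totaro}. Two cases remain.

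Let $G=Sp(V)$ and $p=2$. Then $\g$ is the space of symmetric tensors in $V\otimes V$, and so $O(\g)=S(S^2V)$. The exterior powers of $V$ are good for $Sp(V)$ \cite[Appendix A]{Donkin94}. So $O(\g)$ is good, by the two facts above.

Let $G=G_2$ and $p=3$. The 7-dimensional module $V=H^0(\omega_1)$ is simple and orthogonal, and so $G$ maps to $\Spin(V)$. The spin module $D$ is self-dual with composition factors $V$ and $k$, and so it is tilting for $G$. Since $p$ is odd, the even Clifford algebra $\End(D)$ is isomorphic to $\oplus_i\Lambda^{2i}V$. As $\Lambda^{7-i}V\cong\Lambda^iV$, all exterior powers of $V$ are good. So $S(\Lambda^2V)$ is good.

The character of $\Lambda^2V$ is the sum of the characters of $V$ and $\g^*=H^0(\omega_2)$. Its good filtration therefore gives an exact sequence
$$0\to V\to\Lambda^2V\to\g^*\to 0.$$
The associated Koszul complex is a finite left resolution of $S^j(\g^*)$ by the good modules $\Lambda^iV\otimes S^{j-i}(\Lambda^2V)$. So $S^j(\g^*)$ is good.
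\end{proof}

\section{Tensor products of small representations}

Let $G$ be simple and simply connected. Outside types $G_2$, $F_4$, and $E_8$, define the {\it basic modules} to be the minuscule representations. In those three types, there is one basic module, $T(\theta)$, where $\theta$ is the dominant short root. Its nonzero weights are the short roots, each with multiplicity 1. For $E_8$, it is $\g\cong\g^*$.

Let $\cT$ be the class of summands of direct sums of tensor products of basic modules. In small characteristic, $\cT$ need not contain all tilting modules, but it contains the ones we need.

\begin{theorem}
\label{generate}
Every module in $\cS$ belongs to $\cT$.
\end{theorem}

\begin{lemma}
\label{levi}
Let $J$ be a set of simple roots, $L$ the Levi subgroup, and $L'$ its derived group. Let $\lambda,\mu_1,\ldots,\mu_m,\nu$ be dominant weights with $\sum\mu_i-\nu\in\N J$. Assume that $\langle\lambda,\alpha^\vee\rangle\geq p-1$ and $\langle\nu,\alpha^\vee\rangle=0$ for all $\alpha\in J$. Assume also one of the following:

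(i) $m=2$, and $T_L(\mu_1)$ and $T_L(\mu_2)$ are dual minuscule $L'$-modules.

(ii) $L'=SL(W)$ with $\dim W=m$, and each $T_L(\mu_i)$ restricts to $W$.

\noindent Then $T(\lambda+\nu)$ is a summand of $T(\lambda)\otimes T(\mu_1)\otimes\cdots\otimes T(\mu_m)$.
\end{lemma}

\begin{proof}
Let $Q=T_L(\lambda)$, which lies in the class $\cS$ for $L'$. Let $N$ be a tensor product of two minuscule $L'$-modules, and let $N\to N''$ be a surjection onto a tilting module. The weights of the kernel $N'$ pair to at least $-2$ with every coroot. By Lemma \ref{stgood}(2), $Q\otimes N'$ is good, and so $\Ext^1_{L'}(Q\otimes N'',Q\otimes N')=0$. Thus $Q\otimes N''$ is a summand of $Q\otimes N$.

Apply this to the evaluation map in case (i), and to the maps $\Lambda^aW\otimes W\to\Lambda^{a+1}W$ for $1\leq a<m$ in case (ii). We find that $Q$ is an $L'$-summand of
$$T_L(\lambda)\otimes T_L(\mu_1)\otimes\cdots\otimes T_L(\mu_m).$$
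So this $L$-module has a summand $T_L(\lambda+\nu)$, since $\lambda+\nu$ is the only weight in $\lambda+\sum\mu_i-\N J$ that agrees with $\lambda$ on $L'$. By (g), the displayed module is the part of $T(\lambda)\otimes\bigotimes T(\mu_i)$ with weights in $\lambda+\sum\mu_i-\N J$. Decomposing the latter module into indecomposables and applying (g) again gives the result.
\end{proof}

\begin{proof}
(Theorem \ref{generate})
Let $\Pi$ be the set of dominant weights $\lambda$ with $T(\lambda)$ in $\cT$. It is closed under addition. We have to show that it contains $\sum a_i\omega_i$ whenever all $a_i\geq p-1$. In type $A_n$ this is clear, as all fundamental weights are minuscule. For the other types, we use the following instances of Lemma \ref{levi}. In each row, the modules $T(\mu_i)$ are basic.
{\small
$$\begin{array}{lllll}
\text{type} & \nu & \mu_1,\ldots,\mu_m & J & \text{case}\\ \hline
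B_n & \omega_i,\ i=n-1,\ldots,1 & \omega_n,\omega_n & \{i+1,\ldots,n\} & \text{(i)}\\
C_n & \omega_i,\ i=2,\ldots,n & i\text{ copies of }\omega_1 & \{1,\ldots,i-1\} & \text{(ii)}\\
D_n & \omega_i,\ i=2,\ldots,n-2 & i\text{ copies of }\omega_1 & \{1,\ldots,i-1\} & \text{(ii)}\\
G_2 & \omega_2 & \omega_1,\omega_1 & \{1\} & \text{(ii)}\\
F_4 & \omega_i,\ i=3,2 & 5-i\text{ copies of }\omega_4 & \{i+1,\ldots,4\} & \text{(ii)}\\
 & \omega_1 & \omega_4,\omega_4 & \{2,3,4\} & \text{(i)}\\
E_n & \omega_i,\ i=n-1,\ldots,4 & n+1-i\text{ copies of }\omega_n & \{i+1,\ldots,n\} & \text{(ii)}\\
 & \omega_2+\omega_3 & n-2\text{ copies of }\omega_n & \{4,\ldots,n\} & \text{(ii)}\\
 & \omega_1 & \omega_n,\omega_n & \{2,\ldots,n\} & \text{(i)}
\end{array}$$}

The fundamental weights that do not occur in the column $\nu$ are highest weights of basic modules. Start with the sum of the terms $a_i\omega_i$ for those indices, which lies in $\Pi$. Then add the weights $\nu$ in the order listed, each as many times as needed. At every stage, the nodes in $J$ have already been treated, and so the hypothesis on $\lambda$ in Lemma \ref{levi} holds. This proves the theorem outside type $E_n$. In type $E_n$, it proves the cases with $a_2=a_3$.

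In particular, in type $E_n$, $\St$ is in $\cT$. The dominant weights $\mu\leq\omega_1$ are among $0$, $\omega_1$, and (for $n=8$) $\omega_8$. By (f), every indecomposable summand of $\St\otimes T(\omega_1)$ has highest weight $(p-1)\rho+\mu$ for such a $\mu$. So $\St\otimes T(\omega_1)$ is in $\cT$.

If $Q$ is in both $\cS$ and $\cT$, then $Q\otimes T(\omega_1)$ is a summand of $Q\otimes\St\otimes(\St\otimes T(\omega_1))$ by (\ref{unit}). So $Q\otimes T(\omega_1)$ is again in both classes. We may therefore use two more instances of Lemma \ref{levi}, for any $\lambda$ in $\Pi\cap((p-1)\rho+X^+)$. The pair $\omega_1,\omega_1$ with $J=\{1\}$ shows that $\lambda+\omega_3\in\Pi$. The pair $\omega_1,\omega_n$ with $J=\{1,3,4,\ldots,n\}$ shows that $\lambda+\omega_2\in\Pi$. This removes the condition $a_2=a_3$.
\end{proof}

\section{Cohomology of the Borel subgroup}

Let $G$ be simply connected, and write $\Sigma=O(\uu)=\oplus_j\Sigma_j$.

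\begin{theorem}
\label{borel}
For every $Q$ in $\cS$ and every dominant weight $\lambda$,
$$H^{>0}(B,Q\otimes\Sigma\otimes\lambda)=0.$$
\end{theorem}

In good characteristic, this holds for all tilting modules $Q$, by Kumar, Lauritzen, and Thomsen \cite{KLT}. That stronger statement is false for $E_8$ when $p\leq 5$, as we will see in section \ref{exceptional}. By the K\"unneth formula, we can assume that $G$ is simple.

Say that a class in $H^1(B,N)$ is {\it killed by} $\St$ if it maps to zero in $H^1(B,\End(\St)\otimes N)$. These classes form a subspace, and $B$-module homomorphisms preserve them. The following input is proved in section \ref{exceptional}.

\begin{proposition}
\label{obstruction}
Let $V=T(\theta)$. In types $G_2$ and $F_4$, we have $H^1(B,V\otimes\Sigma)=0$. In type $E_8$, $H^1(B,V\otimes\Sigma)$ is finite-dimensional, and all its elements are killed by $\St$.
\end{proposition}

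Call a $B$-equivariant $\Sigma$-module $F$ {\it admissible} if it has a finite filtration with quotients $M\otimes\Sigma$, for finite-dimensional $G$-modules $M$. Admissible modules are free over $\Sigma$, and they are closed under $\otimes_\Sigma$. Call $F$ {\it acyclic} if it is admissible and $H^{>0}(B,F\otimes\lambda)=0$ for all dominant $\lambda$. The weights of $\Sigma$ are sums of positive roots. So $\Sigma$ is acyclic by (c), and $H^0(B,\Sigma)=k$.

For a simple root $\alpha$, let $x_\alpha\in\uu^*$ be the coordinate dual to the root vector $e_{-\alpha}$. It is a $B$-eigenvector of weight $\alpha$. The next two lemmas use a standard device, which goes back to Demazure and Broer \cite{Demazure, Broer}; see also \cite{Achar}.

\begin{lemma}
\label{reflect}
Let $F$ be admissible, $E$ a $P_\alpha$-module, and $\mu$ a weight with $\langle\mu,\alpha^\vee\rangle=-1$. Then multiplication by $x_\alpha$ is an isomorphism
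$$H^*(B,F\otimes E\otimes(\mu+\alpha))\to H^*(B,F\otimes E\otimes\mu).$$
\end{lemma}

\begin{proof}
The hyperplane $x_\alpha=0$ in $\uu$ is the Lie algebra of the unipotent radical of $P_\alpha$. So $F/x_\alpha F$ is filtered by $P_\alpha$-modules. Apply (d) to the sequence $0\to F\otimes\alpha\to F\to F/x_\alpha F\to 0$, tensored with $E\otimes\mu$.
\end{proof}

\begin{lemma}
\label{nearly}
Let $F$ be acyclic, and let $\mu$ be a weight with $\langle\mu,\beta^\vee\rangle\geq -1$ for all positive roots $\beta$. Then $H^{>0}(B,F\otimes\mu)=0$. In particular, $V\otimes F$ is acyclic for every minuscule module $V$.
\end{lemma}

\begin{proof}
If $\mu$ is not dominant, choose a simple root $\alpha$ with $\langle\mu,\alpha^\vee\rangle=-1$. Then $s_\alpha\mu=\mu+\alpha$ again satisfies the hypothesis, and the cohomology is unchanged by Lemma \ref{reflect}. After finitely many steps, we reach a dominant weight. For the last statement, $\lambda+\nu$ satisfies the hypothesis when $\lambda$ is dominant and $\nu$ is a weight of $V$.
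\end{proof}

An element $s$ of $H^0(B,F\otimes\lambda)$ is the same as an equivariant $\Sigma$-linear map $\Sigma\to F\otimes\lambda$. For any $B$-module $N$, it induces
$$s_*\colon H^1(B,N\otimes\Sigma)\to H^1(B,N\otimes F\otimes\lambda).$$

\begin{lemma}
\label{cup}
Let $F$ be acyclic and $\lambda$ dominant. Let $N$ be a finite-dimensional $B$-module whose nonzero weights are short roots. Then $H^i(B,N\otimes F\otimes\lambda)=0$ for $i\geq 2$, and $H^1(B,N\otimes F\otimes\lambda)$ is spanned by the images of the maps $s_*$.
\end{lemma}

\begin{proof}
Write $h^i(N)=H^i(B,N\otimes F\otimes\lambda)$. First let $N$ be a single weight $\nu$. A short root $\nu$ satisfies $\langle\nu,\beta^\vee\rangle\geq -1$ for all roots $\beta\neq-\nu$. So Lemma \ref{nearly} gives $h^{>0}(\nu)=0$, unless $\nu=-\gamma$ for a positive short root $\gamma$ orthogonal to $\lambda$. In that case we use induction on the height of $\gamma$.

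Suppose that $\gamma=\alpha$ is simple. Let $E$ be the 2-dimensional $P_\alpha$-module with weights $\omega_\alpha$ and $\omega_\alpha-\alpha$, and let $N_\alpha=E\otimes(-\omega_\alpha)$. There is an exact sequence
$$0\to (-\alpha)\to N_\alpha\to k\to 0.$$
Lemma \ref{reflect}, with $\mu=\lambda-\omega_\alpha$, gives $h^*(N_\alpha)\cong h^*(N_\alpha\otimes\alpha)$. The weights of $N_\alpha\otimes\alpha$ are $0$ and $\alpha$, so these groups vanish in positive degrees. Therefore $h^{\geq 2}(-\alpha)=0$, and the boundary map $h^0(k)\to h^1(-\alpha)$ is surjective. By naturality, it sends $s$ to $s_*$ of the boundary of $1\in H^0(B,\Sigma)$. This proves the case $\gamma=\alpha$.

If $\gamma$ is not simple, there is a simple root $\alpha$ in its support with $\langle\gamma,\alpha^\vee\rangle=1$. Then $\alpha$ and the short root $\gamma-\alpha$ are both orthogonal to $\lambda$. By Lemma \ref{reflect}, $x_\alpha$ gives an isomorphism $h^*(-\gamma+\alpha)\to h^*(-\gamma)$. Multiplication by $x_\alpha$ commutes with the maps $s_*$, so the induction goes through.

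For general $N$, the vanishing of $h^{\geq 2}$ follows from a composition series. Hence $h^1$ is right exact on the modules considered. So is $N\mapsto H^1(B,N\otimes\Sigma)$, which is the case $F=\Sigma$, $\lambda=0$. The natural map $\oplus_s H^1(B,N\otimes\Sigma)\to h^1(N)$ is surjective for 1-dimensional $N$, and so it is surjective for all $N$.
\end{proof}

\begin{proof}
(Theorem \ref{borel})
For each basic module $V$, we construct an admissible module $E_V$ and an equivariant $\Sigma$-linear map $\iota_V\colon V\otimes\Sigma\to E_V$ with two properties:

(1) $E_V\otimes_\Sigma F$ is acyclic whenever $F$ is acyclic;

(2) $\St\otimes\iota_V$ is split injective, as a map of equivariant $\Sigma$-modules.

Outside type $E_8$, take $E_V=V\otimes\Sigma$. Property (1) follows from Lemma \ref{nearly} in the minuscule cases, and from Lemma \ref{cup} and Proposition \ref{obstruction} for $G_2$ and $F_4$.

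In type $E_8$, choose a basis $\xi_1,\ldots,\xi_m$ for $H^1(B,V\otimes\Sigma)$. This group is $\Ext^1(\Sigma,V\otimes\Sigma)$ in the category of equivariant $\Sigma$-modules. So the basis defines an extension
$$0\to V\otimes\Sigma\to E_V\to\Sigma^{\oplus m}\to 0.$$
It splits after tensoring with $\St$, because the $\xi_i$ are killed by $\St$. Now tensor it over $\Sigma$ with $F\otimes\lambda$, for $F$ acyclic and $\lambda$ dominant. The boundary map
$$H^0(B,F\otimes\lambda)^{\oplus m}\to H^1(B,V\otimes F\otimes\lambda)$$
sends $(s_i)$ to $\sum (s_i)_*\xi_i$. By Lemma \ref{cup}, this map is surjective and $H^{\geq 2}(B,V\otimes F\otimes\lambda)=0$. That proves (1).

Let $Q$ be an indecomposable module in $\cS$. By Theorem \ref{generate}, it is a summand of a product $V_1\otimes\cdots\otimes V_n$ of basic modules. The module $E=E_{V_1}\otimes_\Sigma\cdots\otimes_\Sigma E_{V_n}$ is acyclic by (1). By (2), the resulting map $Q\otimes\Sigma\to E$ becomes split injective after tensoring with $\St$. Together with (\ref{unit}), this shows that the composition
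$$Q\otimes\Sigma\to\End(\St)\otimes Q\otimes\Sigma\to\End(\St)\otimes E$$
is split injective. This composition factors through $E$. So $Q\otimes\Sigma$ is a summand of $E$, and hence is acyclic.
\end{proof}

\section{The groups $G_2$, $F_4$, and $E_8$}
\label{exceptional}

In this section we prove Proposition \ref{obstruction}. Let $V=T(\theta)$, and let $V_i$ be the sum of its weight spaces of height $i$. Let $e=\sum e_{-\alpha}$, summed over the simple roots.

\begin{lemma}
\label{coker}
The group $H^1(B,V\otimes\Sigma_j)$ is zero for $j=0$. For $j\geq 1$, its dimension is at most the dimension of the cokernel of $e\colon V_{-j}\to V_{-j-1}$.
\end{lemma}

\begin{proof}
For $j=0$, the group is $H^1(G,V)=0$. Write $K(N)=H^1(B,N\otimes\Sigma)$, graded by degree in $\Sigma$. By Lemma \ref{cup}, $K$ is right exact on subquotients of $V$. By Lemma \ref{nearly}, it vanishes on the weight $0$ and on positive short roots.

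For $\mu=\sum n_\alpha\alpha$ with all $n_\alpha\geq 0$, write $x^\mu=\prod x_\alpha^{n_\alpha}$. Any positive short root $\gamma$ is carried to $\theta$ by a sequence of simple reflections, each of which adds one simple root. By Lemma \ref{reflect}, multiplication by $x^{\theta-\gamma}$ is therefore an isomorphism
$$H^*(B,(-\gamma)\otimes\Sigma)\to H^*(B,(-\theta)\otimes\Sigma).$$
For a short simple root $\alpha$, the group $H^0(B,(-\alpha)\otimes\Sigma)$ is spanned by $x_\alpha$. Also $K(-\alpha)$ is a quotient of $H^0(B,\Sigma)=k$, by the proof of Lemma \ref{cup}. Hence
\begin{equation}
\label{h0}
H^0(B,(-\gamma)\otimes\Sigma)=k\cdot x^\gamma,
\end{equation}
and $K(-\gamma)$ has dimension at most 1 and lies in degree $\height(\gamma)-1$.

For a $B$-module $N$, view $N\otimes\Sigma$ as the polynomial maps $f\colon\uu\to N$. Define a $B$-linear endomorphism $\tau$ of $N\otimes\Sigma$, of degree 1, by $(\tau f)(y)=y\cdot f(y)$. If $f$ is equivariant, then $y\cdot f(z)=df_z([y,z])$, and taking $z=y$ gives $\tau f=0$. The functors $H^i(B,N\otimes\Sigma)$ of $N$ are the derived functors of $H^0(B,N\otimes\Sigma)$, because $N\otimes\Sigma$ is injective when $N$ is. Since $\tau$ is natural in $N$, it acts as zero on all of them.

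Let $V^j=\oplus_{i\geq j}V_{-i}$, a $B$-submodule of $V$. Then $\tau$ maps $V^j\otimes\Sigma$ into $V^{j+1}\otimes\Sigma$. For $j\geq 1$, we get a commutative diagram
$$\begin{CD}
K(V^j/V^{j+1})_{j-1} @<{\cong}<< K(V^j)_{j-1} @>>> K(V)_{j-1}\\
@VV{\tau}V @VV{\tau}V @VV{0}V\\
K(V^{j+1}/V^{j+2})_j @<{\cong}<< K(V^{j+1})_j @>>> K(V)_j.
\end{CD}$$
By right exactness and the degrees of the groups $K(-\gamma)$, the two marked maps are isomorphisms and the bottom right map is surjective. The left vertical map is induced by $\sum e_{-\alpha}\otimes x_\alpha$. Under the identifications $x^{\theta-\gamma}$, it is the map $e\colon V_{-j}\to V_{-j-1}$ tensored with $K(-\theta)$. The lemma follows.
\end{proof}

For $E_8$ we need the following calculation by Springer \cite[section 2]{Springer}. It also appears in Juteau's table for the cohomology of the minimal nilpotent orbit \cite{Juteau}.

\begin{theorem}
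\label{springer}
Let $\g_{\Z}$ be the Chevalley Lie algebra of type $E_8$, graded by height. For $j\geq 1$, the map $\ad(e)\colon(\g_{\Z})_{-j}\to(\g_{\Z})_{-j-1}$ is surjective, with the following exceptions. The cokernel is $\Z/2$ for $j=2,4,8,14$, it is $\Z/3$ for $j=3,9$, and it is $\Z/5$ for $j=5$. In these seven cases, the source and target have the same rank.
\end{theorem}

\begin{proof}
(Proposition \ref{obstruction})
If $\gamma$ and $\gamma+\alpha$ are positive short roots with $\alpha$ simple, then $-\gamma,-\gamma-\alpha$ is a full $\alpha$-string of weights of $V$. So $e_{-\alpha}$ is an isomorphism between these two weight spaces.

In type $G_2$, the positive short roots form a chain $\alpha_1$, $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$. In type $F_4$, listed by height, they are
$$\{0001,0010\},\ \{0011,0110\},\ \{0111,1110\},\ \{0121,1111\},$$
followed by the chain $1121$, $1221$, $1231$, $1232$. The three $2\times 2$ matrices of $e$ are triangular with nonzero diagonal entries. So in both types, $e\colon V_{-j}\to V_{-j-1}$ is surjective for all $j\geq 1$, and Lemma \ref{coker} gives the result.

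Now let $G$ be of type $E_8$, so that $V=\g$. We may work over $\F_p$. Call $j$ {\it exceptional} if the cokernel in Theorem \ref{springer} is $\Z/p$. By Lemma \ref{coker}, $H^1(B,\g\otimes\Sigma_j)$ has dimension at most 1 for exceptional $j$, and it is zero otherwise. So it suffices to find a nonzero class killed by $\St$ in each exceptional degree.

The Chevalley forms over $\Z/p^2$ define a Bockstein homomorphism
$$\beta\colon H^0(B,\g\otimes\Sigma_j)\to H^1(B,\g\otimes\Sigma_j).$$
The source consists of the equivariant polynomial maps $f\colon\uu\to\g$ of degree $j$. We claim that $\beta(f)\neq 0$ if $j$ is exceptional and $f(e)\neq 0$. Otherwise, $f$ lifts to an equivariant map $\widetilde{f}$ over $\Z/p^2$. Equivariance implies that $\widetilde{f}(e)$ has height $-j$ and commutes with $e$. But in that height, $\ad(e)$ is a square matrix with determinant $\pm p$. So its kernel over $\Z/p^2$ reduces to zero modulo $p$, a contradiction.

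Let $\pi\colon\g\to\g$ be the map $y\mapsto y^{[p]}$, a $G$-equivariant polynomial map of degree $p$. Its Bockstein lies in $H^1(G,\g\otimes S^p(\g^*))$. It is killed by $\St$, because $\End(\St)\otimes\g\otimes S^p(\g^*)$ is good by Lemma \ref{stgood}(3).

We next claim that if $\beta(f)$ is killed by $\St$, then so is $\beta(\pi\circ f)$. Choose polynomial lifts $\widetilde{\pi}$ and $\widetilde{f}$ over $\Z/p^2$. For a point $b$ of $B$ over a flat $\Z/p^2$-algebra, write $b\widetilde{\pi}=\widetilde{\pi}+p\,c(b)$ and $b\widetilde{f}=\widetilde{f}+p\,c'(b)$. Then $c$ and $c'$ are cocycles representing $\beta(\pi)$ and $\beta(f)$, and
$$b(\widetilde{\pi}\circ\widetilde{f})=\widetilde{\pi}\circ\widetilde{f}+p\big(c(b)\circ f+d\pi_f(c'(b))\big).$$
So $\beta(\pi\circ f)$ is the sum of the images of $\beta(\pi)$ and $\beta(f)$ under two $B$-module homomorphisms. This proves the claim.

The inclusion $\uu\to\g$ has zero Bockstein. So for each $i$, the map $y\mapsto y^{[p^i]}$ on $\uu$ has Bockstein killed by $\St$. By Theorem \ref{springer}, $\ad(e)$ has at most $8+4=12$ Jordan blocks on the 120-dimensional space $\uu$. So $\ad(e)^9\neq 0$, and hence $e^{[p^i]}\neq 0$ when $p^i\leq 9$. This settles all the exceptional degrees except $j=14$, with $p=2$.

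For that case, let $p=2$. Over $\Q$, the gradient of the basic invariant of degree 8 is an equivariant map $\g\to\g$ of degree 7 which is nonzero at $e$ \cite{Kostant}. Restrict it to $\uu$, and rescale it to be integral and nonzero modulo 2. Its reduction $f$ has $\beta(f)=0$. Moreover $f(e)\neq 0$. Indeed, take the largest $i$ such that $f$ has values in $V^i$. The component of $f$ in $V^i/V^{i+1}$ is a nonzero equivariant map of degree 7, which forces $i>0$. By (\ref{h0}), it is a combination of the maps $x^\gamma e_{-\gamma}$, and so it is nonzero at $e$.

It remains to show that $f(e)^{[2]}\neq 0$. The roots of height 7 are
\begin{gather*}
\gamma_1=11121100,\quad\gamma_2=11221000,\quad\gamma_3=01122100,\quad\gamma_4=01121110,\\
\gamma_5=11111110,\quad\gamma_6=10111111,\quad\gamma_7=01111111.
\end{gather*}
Write $f(e)=\sum c_ie_{-\gamma_i}$. The equation $[e,f(e)]=0$ has one component for each of the six roots of height 8:
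$$c_1+c_2=c_1+c_3=c_1+c_4+c_5=c_3+c_4=c_4+c_7=c_5+c_6+c_7=0.$$
So $c_5=0$, and the other $c_i$ are all equal to 1. We have $f(e)^{[2]}=\sum_{i<l}c_ic_l[e_{-\gamma_i},e_{-\gamma_l}]$. The root $\gamma_4+\gamma_6=11232221$ is not the sum of any other pair in the list. So $f(e)^{[2]}\neq 0$, and $\beta(\pi\circ f)$ is the required class in degree 14.
\end{proof}

\section{From the Borel subalgebra to the Lie algebra}

\begin{theorem}
\label{steinberg}
Let $G$ be any reductive group over $k$. Then $Q\otimes O(\g)$ is good for every $Q$ in $\cS$. In particular, this holds for $Q=\St_r$ with $r\geq 1$.
\end{theorem}

Let $B$ be the Borel subgroup of $\tG$, and let $\bb$ be the corresponding Borel subalgebra of $\g$. Let $X=\tG/B$ be the flag variety, and define graded algebras
$$A=\ind_B^{\tG}O(\bb),\qquad H=CH^*(X)\otimes k.$$
The cycle map identifies $H$ with $\oplus_iH^i(X,\Omega^i)$, on which $\tG$ acts trivially, and $H^j(X,\Omega^i)=0$ for $j\neq i$ \cite[II.6.18]{Jantzen}, \cite[Proposition 8.1]{Totaro}. Write $S^j$ for $S^j(\g^*)$. The next lemma uses a Koszul complex in the manner of Hesselink \cite{Hesselink}.

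\begin{lemma}
\label{koszul}
We have $R^i\ind_B^{\tG}O(\bb)=0$ for $i>0$. The algebra $A$ is a free graded $O(\g)$-module. Let $I=\g^*\cdot A$. Then $A/I\cong H$ as a graded algebra, and $I_n$ has a filtration by $\tG$-submodules with quotients $H^i\otimes S^{n-i}$ for $0\leq i<n$.
\end{lemma}

\begin{proof}
The $B$-module $O(\bb)$ is the quotient of $O(\g)$ by the ideal generated by $(\g/\bb)^*$. So the associated sheaf of algebras on $X$ is resolved by the Koszul differential graded algebra with $\Omega^i_X\otimes O(\g)$ in degree $-i$. The hypercohomology spectral sequence has $E_1^{-i,j}=H^j(X,\Omega^i)\otimes O(\g)$, which is concentrated in total degree 0. This gives the vanishing. It also gives a filtration of $A$ by graded equivariant $O(\g)$-submodules with quotients $H^i\otimes O(\g)$, where $H^i$ has degree $i$. Modulo $\g^*$, the Koszul differential is zero. So reduction modulo $\g^*$ gives a ring homomorphism $A\to H$, which is surjective with kernel $I$.
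\end{proof}

We use the following consequence of Kac's description of the Chow rings of reductive groups \cite[Theorem 3 and Table 2]{Kac}; see also \cite[section 4]{PSZ}.

\begin{theorem}
\label{kac}
The algebra $H$ is generated by homogeneous elements of degree prime to $p$. If $p$ is a torsion prime for $\tG$, then $H^{p+1}$ is not contained in the subalgebra generated by $H^1$.
\end{theorem}

\begin{proposition}
\label{descent}
Let $Q$ be a tilting module. If $\g^*$ and $A$ are $Q$-good, then $O(\g)$ is $Q$-good.
\end{proposition}

\begin{proof}
We show that $S^n$ is $Q$-good by induction on $n$, the cases $n\leq 1$ being given. If $p$ does not divide $n$, then $S^n$ is a summand of $S^{n-1}\otimes\g^*$, and Lemma \ref{stgood}(1) applies.

Suppose that $p$ divides $n$. Consider the homomorphism of graded rings
$$\epsilon\colon(\End(Q)\otimes A)^{\tG}\to\End(Q)^{\tG}\otimes H.$$
For $j<n$, $I_j$ is $Q$-good by induction and Lemma \ref{koszul}. So $H^1(\tG,\End(Q)\otimes I_j)=0$, and $\epsilon$ is surjective in degree $j$. By Theorem \ref{kac}, $H^n$ is spanned by products of elements of lower degree. So the image of $\epsilon$ contains $1\otimes H^j$ for all $j\leq n$.

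Lift a basis of each of these spaces along $\epsilon$. The lifts define an equivariant map of free graded $O(\g)$-modules
$$\bigoplus_{j\leq n}Q\otimes H^j\otimes O(\g)\to Q\otimes A.$$
Modulo $\g^*$, it is an isomorphism in degrees at most $n$. So the map itself is an isomorphism in those degrees. In particular, $Q\otimes S^n$ is a summand of the good module $Q\otimes A_n$.
\end{proof}

\begin{proof}
(Theorem \ref{steinberg})
It suffices to treat $Q=\St$. The nilradical of $\bb$ is isomorphic to $\uu$ as a $B$-module, and $B$ acts trivially on $\bb/\uu$. So each graded piece of $O(\bb)$ is filtered by modules $\Sigma_j$. For any tilting module $M$, Lemma \ref{koszul} and Theorem \ref{borel} give
$$H^i(\tG,M\otimes\St\otimes A)\cong H^i(B,M\otimes\St\otimes O(\bb))=0\quad\text{for }i>0.$$
So $A$ is $\St$-good.

If $G$ has no factor of type $G_2$, then the weights of $\g^*$ pair to at least $-2$ with every coroot. So $\g^*$ is $\St$-good by Lemma \ref{stgood}(2). A factor of type $G_2$ is a direct factor of $G$, and the dual of its Lie algebra is a Schur module. So $\g^*$ is $\St$-good in all cases, and Proposition \ref{descent} completes the proof.
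\end{proof}

Together with Theorem \ref{nontorsion}, this proves Theorem \ref{main}.

\begin{theorem}
\label{degreep}
Let $G$ be simply connected. Then $S^j(\g^*)$ is good for $j<p$, and $S^p(\g^*)$ is good if and only if $p$ is not a torsion prime for $G$.
\end{theorem}

\begin{proof}
Here $\g^*$ is a direct sum of Schur modules, one for each simple factor. For $j<p$, $S^j$ is a summand of $(\g^*)^{\otimes j}$, and so it is good. At a non-torsion prime, $S^p$ is good by Theorem \ref{nontorsion}.

Conversely, suppose that $S^p$ is good. Then so is $S^{p+1}$, a summand of $S^p\otimes\g^*$. So $I_{p+1}$ is good, and $A^G\to H$ is surjective in degree $p+1$. But $A^G=O(\bb)^B=O(\bb/\uu)$ is generated in degree 1. By Theorem \ref{kac}, $p$ is not a torsion prime.
\end{proof}

\section{Hodge cohomology with coefficients}

\begin{corollary}
\label{hodge}
Let $G$ be a reductive group over $k$, and let $M$ be a good $G$-module. Assume either that $p$ is not a torsion prime, or that the $\tG$-module $M$ is a summand of $\St\otimes M'$ with $M'$ good. Then $M\otimes O(\g^{\oplus n})$ is good for all $n$, and
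$$H^i(BG,\Omega^j\otimes M)=0\quad\text{for }i\neq j.$$
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}, fact (a), and Lemma \ref{stgood}(1). The second follows from the case $n=1$ and \cite[Theorem 2.4]{Totaro}.
\end{proof}

For example, the corollary applies in every characteristic to the $G$-modules of the form $T((p-1)\rho+\lambda)$ or $H^0((p-1)\rho+p\lambda)$ with $\lambda$ dominant. It also bounds the torsion in integral cohomology, uniformly in the degree and in the coefficients.

\begin{corollary}
Let $G$ be a split reductive group over $\Z_{(p)}$ with $N$ positive roots. Let $M$ be a $G$-module, free of finite rank over $\Z_{(p)}$, such that $M/p$ is good. Then $H^{>0}(G,M\otimes O(\g))$ is killed by $p^N$. It is zero if $p$ is not a torsion prime.
\end{corollary}

\begin{proof}
Let $E$ be the endomorphism algebra of the Weyl module over $\Z_{(p)}$ with highest weight $(p-1)\rho$. That Weyl module has rank $p^N$ and reduces to $\St$, and $E$ is a $G$-module. The groups $H^i(G,E\otimes M\otimes S^j(\g^*))$ are finitely generated \cite[II.B]{Jantzen}. For $i>0$ they are divisible by $p$, by Corollary \ref{hodge}, and so they are zero. The unit and trace maps $\Z_{(p)}\to E\to\Z_{(p)}$ compose to $p^N$, which gives the first statement. At a non-torsion prime, the same argument works with $E=\Z_{(p)}$.
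\end{proof}

Finally, one can ask exactly which tilting modules $Q$ make $Q\otimes O(\g)$ good. At a torsion prime, $p$ must divide $\dim Q$, since otherwise $k$ is a summand of $Q^*\otimes Q$. For $PGL(2)$ in characteristic 2, every nontrivial indecomposable tilting module of $\tG$ lies in $\cS$, and so Theorem \ref{steinberg} is optimal there. More generally, we have an answer whenever the torsion comes only from the fundamental group, as for $PGL(n)$.

\begin{proposition}
Suppose that $p$ is not a torsion prime for $\tG$, and let $Q$ be a tilting module. Then $Q\otimes O(\g)$ is good if and only if $Q\otimes\g^*$ is good.
\end{proposition}

\begin{proof}
By Proposition \ref{descent}, it suffices to show that $A$ is good. Let $M$ be tilting, and let $\widetilde{\bb}$ be the Lie algebra of $B$. Theorem \ref{nontorsion} and Lemma \ref{koszul}, applied to $\tG$, give $H^{>0}(B,M\otimes O(\widetilde{\bb}))=0$. The ring $\Sigma$ is the quotient of $O(\widetilde{\bb})$ by a regular sequence of invariant linear forms, so $H^{>0}(B,M\otimes\Sigma)=0$. As in the proof of Theorem \ref{steinberg}, it follows that $A$ is good.
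\end{proof}

We have not determined all such $Q$ when $p$ is a torsion prime for $\tG$. Is it enough that $Q\otimes\g^*$ and $Q\otimes S^p(\g^*)$ be good?

\end{document}
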